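\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BD}{\operatorname{BD}}
\newcommand{\dn}{\mathrm{d}_{n}}
\newcommand{\ud}{\overline{\mathrm{d}}}
\newcommand{\ld}{\underline{\mathrm{d}}}

\begin{document}
\title[High density piecewise syndeticity by counting]{High density piecewise syndeticity of sumsets by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg showed that when
$B\subseteq\Z^{d}$ has positive Banach density, the witnesses to the piecewise
syndeticity of $A+B$ have upper density at least that of $A$, and that the same
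holds for lower density up to an arbitrarily small loss. We give a one-page
proof, which counts the representations of a point that is not a witness. A
further elementary argument shows that if $A,B\subseteq\N$ have positive lower
densities $\alpha$ and $\beta$, then the witnesses have lower density at least
$\min\{\alpha+\beta,1\}$. This answers a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\subsection{Sumsets and witnesses to piecewise syndeticity}

Jin's sumset theorem \cite{jin} says that the sum of two sets of natural
numbers of positive Banach density is piecewise syndetic: once it is thickened
by a fixed amount, it contains intervals of every length. Beiglb\"ock,
Bergelson and Fish \cite{BBF} extended this to countable amenable groups.
Besides Jin's nonstandard proof there are now a proof by ultrafilters
\cite{beiglbock} and an elementary one \cite{dinasso}.

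Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{HD} determined how
often the long intervals must occur. Let $A,B\subseteq\Z^{d}$, where $B$ has
positive Banach density, and call $z$ a \emph{witness} if
\[
z+[-k,k]^{d}\subseteq A+B+[-m,m]^{d}.
\]
Their main theorem says that if $A$ has upper density $\alpha$, then for some
$m$ and all $k$ the witnesses have upper density at least $\alpha$. If $A$ has
lower density $\alpha$, then one can obtain upper density at least $\alpha$
along any prescribed sequence, and lower density at least $\alpha-\epsilon$ for
any prescribed $\epsilon>0$. These are Theorems 3.4, 4.2 and 4.3 of \cite{HD}.
We prove them in full as Theorems \ref{thm:upper}, \ref{thm:strong} and
\ref{thm:lower}.

We know of three earlier proofs. The one in \cite{HD} uses a Lebesgue density
theorem for nonstandard cuts and Birkhoff's ergodic theorem. Bj\"orklund's
proof \cite{bjorklund} passes to measure preserving actions. The shortest, and
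the closest to ours, is in the sequel \cite{HD2} on amenable groups. It starts
from the fact that finitely many translates of $B$ almost fill suitable
F{\o}lner sets. This is imported from \cite[Lemma 4.6]{erdos}, where it is
proved by quasi-tiling (in $\Z^{d}$ one can tile by cubes). The proof then takes
one hyperfinite F{\o}lner set that serves for every degree of accuracy,
integrates the local density of $A$ against Loeb measure on a second one, and
applies the pigeonhole principle.

Our proof keeps from \cite{HD2} the idea of averaging over translates, but it
does not need to fill any cube or F{\o}lner set. We measure how little a finite
set $F\subseteq B$ can grow when it is thickened by $j$. The resulting sequence
is monotone and bounded, and its convergence supplies $m$. The map
$b\mapsto b+u$ then shows that every point with many representations in $A+F$
is a witness. This is Section \ref{sec:popular}. In Section \ref{sec:upper} we
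remove the $\epsilon$ for upper density, using the same division into two cases
as \cite{HD}, and in Section \ref{sec:lower} we read off the statements on lower
density. No outside result is used.

The last two sections are not needed for the main theorem. For
$A,B\subseteq\N$ of positive lower densities $\alpha$ and $\beta$, Theorem 5.2
of \cite{HD} uses Mann's theorem \cite{mann42} to obtain witnesses of upper
density at least $\min\{\alpha+\beta,1\}$ along any prescribed sequence. It is
asked there whether lower density $\min\{\alpha+\beta-\epsilon,1\}$ can be
reached. In Section \ref{sec:two} we show that it can, even with $\epsilon=0$
and without Mann's theorem. To our knowledge the question had remained open.
Section \ref{sec:amenable} shows that the counting proof also works in the
generality of \cite{HD2}.

Throughout, $\N=\{1,2,\dots\}$, intervals consist of integers unless we say
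otherwise, $Q_{n}=[-n,n]^{d}$, and $\chi_{X}$ is the characteristic function of
$X$. The term $o(1)$ tends to $0$ as $n\to\infty$ with everything else fixed.

\subsection{Concepts of density and structure}

For $X\subseteq\Z^{d}$ put $\dn(X)=|X\cap Q_{n}|/|Q_{n}|$. We use
\begin{itemize}
\item the \emph{lower density} $\ld(X)=\liminf_{n}\dn(X)$;
\item the \emph{upper density} $\ud(X)=\limsup_{n}\dn(X)$, and its version
$\ud_{S}(X)=\limsup_{n\in S}\dn(X)$ along an infinite set $S\subseteq\N$;
\item the \emph{Banach density}
$\BD(X)=\lim_{n}\max_{x}|X\cap(x+Q_{n})|/|Q_{n}|$.
\end{itemize}
For each fixed $u\in\Z^{d}$ we have
\begin{equation}\label{eq:shift}
\dn(X+u)=\dn(X)+o(1).
\end{equation}
Apart from finite additivity, this is all that Sections
\ref{sec:popular}--\ref{sec:lower} use about $\dn$. They therefore apply
unchanged to densities along any F{\o}lner sequence, such as the intervals
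$[1,n]$ in $\Z$.

For $C\subseteq\Z^{d}$ write
\[
W_{k}(C)=\{z:z+Q_{k}\subseteq C\}=\bigcap_{u\in Q_{k}}(C+u).
\]
In the terminology of \cite{HD}, the set $C$ is
\begin{itemize}
\item \emph{lower syndetic of level $\alpha$} if some $m$ satisfies
$\ld(W_{k}(C+Q_{m}))\geq\alpha$ for all $k$;
\item \emph{upper syndetic of level $\alpha$} if some $m$ satisfies
$\ud(W_{k}(C+Q_{m}))\geq\alpha$ for all $k$;
\item \emph{strongly upper syndetic of level $\alpha$} if, for each infinite
$S\subseteq\N$, some $m$ satisfies $\ud_{S}(W_{k}(C+Q_{m}))\geq\alpha$ for all
$k$.
\end{itemize}
We allow $m=0$. This is harmless, since $W_{k}(C+Q_{m})$ increases with $m$.

\section{Popular sums}\label{sec:popular}

The quantity $\rho$ in the next proof is a magnification ratio of the kind
familiar from Pl\"unnecke's inequality (see \cite{petridis}). We need only its
definition.

\begin{lemma}\label{lem:F}
Let $B\subseteq\Z^{d}$ have $\BD(B)>0$, and let $\epsilon>0$. There is an $m$
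such that for every $k$ some finite nonempty $F\subseteq B$ satisfies
\[
|(F+Q_{k})\setminus(B+Q_{m})|<\epsilon|F|.
\]
\end{lemma}

\begin{proof}
Let
\[
\rho(j)=\inf\left\{\frac{|F+Q_{j}|}{|F|}:F\subseteq B\text{ finite and nonempty}\right\}.
\]
This sequence is nondecreasing. It is bounded by $1/\BD(B)$, because
$F=B\cap(x+Q_{n})$ has $|F+Q_{j}|\leq|Q_{n+j}|=(1+o(1))|Q_{n}|$. So there is an
$m$ with $\rho(m+k)<\rho(m)+\epsilon$ for all $k$. Given $k$, we can then choose
$F$ with
\[
|F+Q_{m+k}|<(\rho(m)+\epsilon)|F|\leq|F+Q_{m}|+\epsilon|F|.
\]
Thus $(F+Q_{m+k})\setminus(F+Q_{m})$ has fewer than $\epsilon|F|$ elements, and
it contains $(F+Q_{k})\setminus(B+Q_{m})$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $B\subseteq\Z^{d}$ have $\BD(B)>0$, and let $\epsilon>0$. There is an $m$
such that for every $A\subseteq\Z^{d}$ and every $k$,
\[
\dn\bigl(W_{k}(A+B+Q_{m})\bigr)\geq\dn(A)-\epsilon-o(1).
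\]
\end{proposition}

\begin{proof}
Take $m$ and $F$ from Lemma \ref{lem:F}, and let $W=W_{k}(A+B+Q_{m})$. Suppose
that $z\notin W$, and fix $u\in Q_{k}$ with $z+u\notin A+B+Q_{m}$. Whenever
$z=a+b$ with $a\in A$ and $b\in F$, we have
\[
b+u\in(F+Q_{k})\setminus(B+Q_{m}).
\]
So there are fewer than $\epsilon|F|$ such $b$. Hence, at every point of
$\Z^{d}$,
\[
\frac{1}{|F|}\sum_{b\in F}\chi_{A+b}\leq\chi_{W}+\epsilon.
\]
Average over $Q_{n}$ and apply \eqref{eq:shift} to each of the finitely many
$b\in F$.
\end{proof}

\section{Upper syndeticity of sumsets}\label{sec:upper}

Either thickening $A$ raises its density, and the gain pays for $\epsilon$, or
$A$ is almost translation invariant and supplies the witnesses itself.

\begin{proposition}\label{prop:exact}
Let $A,B\subseteq\Z^{d}$ with $\BD(B)>0$, and let $S\subseteq\N$ be infinite.
There is an $m$ such that $\ud_{S}(W_{k}(A+B+Q_{m}))\geq\ud_{S}(A)$ for all $k$.
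\end{proposition}

\begin{proof}
Let $\alpha=\ud_{S}(A)$. Passing to a subset of $S$, we may assume that
$\dn(A)\to\alpha$ along $S$.

If $\ud_{S}(A+Q_{j})>\alpha$ for some $j$, apply Proposition \ref{prop:count} to
$A+Q_{j}$ with $\epsilon=\ud_{S}(A+Q_{j})-\alpha$, and add $j$ to the resulting
$m$.

Otherwise $\dn(A\cup(A+u))\to\alpha$ along $S$ for every $u\in\Z^{d}$, so by
\eqref{eq:shift}
\[
\dn\bigl(A\setminus(A+u)\bigr)=\dn\bigl(A\cup(A+u)\bigr)-\dn(A+u)\to0
\]
along $S$. Removing these sets from $A$ for all $u\in Q_{k}$ leaves $W_{k}(A)$,
so $\ud_{S}(W_{k}(A))=\alpha$. Since $W_{k}(A+B)\supseteq W_{k}(A)+b$ for any
$b\in B$, we can take $m=0$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $A,B\subseteq\Z^{d}$ satisfy $\ud(A)=\alpha>0$ and $\BD(B)>0$, then $A+B$ is
upper syndetic of level $\alpha$.
\end{theorem}

\begin{proof}
Take $S=\N$ in Proposition \ref{prop:exact}.
\end{proof}

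\section{Lower syndeticity of sumsets}\label{sec:lower}

\begin{theorem}\label{thm:strong}
If $A,B\subseteq\Z^{d}$ satisfy $\ld(A)=\alpha>0$ and $\BD(B)>0$, then $A+B$ is
strongly upper syndetic of level $\alpha$.
\end{theorem}

\begin{proof}
Every infinite $S$ has $\ud_{S}(A)\geq\alpha$. Apply Proposition
\ref{prop:exact}.
\end{proof}

\begin{theorem}\label{thm:lower}
If $A,B\subseteq\Z^{d}$ satisfy $\ld(A)=\alpha>0$ and $\BD(B)>0$, then $A+B$ is
lower syndetic of level $\alpha-\epsilon$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Take lower limits in Proposition \ref{prop:count}.
\end{proof}

This completes the proof of the main theorem. As in \cite{bjorklund,HD2}, the
$m$ in Theorem \ref{thm:lower} depends only on $B$ and $\epsilon$. Examples 3.5
and 4.4 of \cite{HD} show that the level in Theorem \ref{thm:upper} cannot be
raised and that $\epsilon$ cannot be dropped from Theorem \ref{thm:lower}.

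\section{Lower syndeticity when both sets have positive lower density}\label{sec:two}

In this section $d=1$. We write $X(n)=|X\cap[1,n]|$ and, as in the
corresponding section of \cite{HD}, take $\ld(X)=\liminf_{n}X(n)/n$. We first
recover a result of Hindman \cite[Theorem 3.8]{hindman} from Lemma \ref{lem:F}.

\begin{lemma}\label{lem:fat}
If $\BD(B)>0$, then $\BD(B+Q_{m})\to1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\epsilon,m,k,F$ be as in Lemma \ref{lem:F}. For each $u\in Q_{k}$, fewer
than $\epsilon|F|$ elements $b\in F$ have $b+u\notin B+Q_{m}$. So for some
$b\in F$, fewer than $\epsilon|Q_{k}|$ points of $b+Q_{k}$ lie outside
$B+Q_{m}$. As $k$ is arbitrary, $\BD(B+Q_{m})\geq1-\epsilon$.
\end{proof}

The next lemma takes the place of Mann's theorem. It is a variant, reflected
about $N$, of inequalities of Besicovitch \cite{besicovitch} and Mann
\cite{mann51}, and the summand $\{0,1\}$ appears for the same purpose in
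\cite{jin01}. What matters here is that the condition on $N$ involves only $W$,
so that one $N$ serves for many pairs $X,Y$ at once.

\begin{lemma}\label{lem:blocks}
Let $X,Y,W\subseteq\N$ be nonempty, with $X+Y+\{0,1\}\subseteq W$. Suppose that
$0<\gamma<1$ and $N\in\N$ satisfy
\begin{equation}\label{eq:record}
W(N)-W(N-j)\leq\gamma j\qquad(1\leq j\leq N).
\end{equation}
Then $X(N)+Y(N)\leq\gamma N+\min X+\min Y$.
\end{lemma}

\begin{proof}
The case $j=1$ gives $N\notin W$, so $X$ and $N-Y$ are disjoint. Color a point
of $I=[\min X,N-\min Y]$ red if it is in $X$, and blue if it is in $N-Y$. There
are at least $X(N)-\min Y$ red points and at least $Y(N)-\min X$ blue points.
It suffices to show that at most $\gamma N$ points are colored.

If $I$ is nonempty, its first point is red and its last is blue. Read from left
to right, the colored points therefore split into blocks, each consisting of a
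nonempty set $P$ of red points followed by a nonempty set $R$ of blue points.
If such a block spans an interval of $j$ integers, then
\[
P+(N-R)+\{0,1\}\subseteq W\cap[N-j+1,N].
\]
The left side has at least $|P|+|R|$ elements, by two applications of the
inequality $|U+V|\geq|U|+|V|-1$ for finite nonempty sets of integers. So
$|P|+|R|\leq\gamma j$. The blocks span disjoint subintervals of $[1,N]$, and
summing over them gives the claim.
\end{proof}

We apply this to the level sets of the local densities of $A$ and $B$.

\begin{proposition}\label{prop:levels}
Let $0<\epsilon<1/3$, and let $A,B\subseteq\N$ both have Banach density greater
than $1-\epsilon$. Then for every $k$,
\[
\ld(W_{k}(A+B))\geq\min\{\ld(A)+\ld(B)-6\epsilon,\,1\}.
\]
\end{proposition}

\begin{proof}
Let $W=W_{k}(A+B)$. Choose $l$ so large that $\epsilon|Q_{l}|>k+1$ and that
\[
f(x)=\frac{|A\cap(x+Q_{l})|}{|Q_{l}|},\qquad
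g(y)=\frac{|B\cap(y+Q_{l})|}{|Q_{l}|}
\]
exceed $1-\epsilon$ at some points $x_{0}$ and $y_{0}$ respectively. These
points are positive, since $A,B\subseteq\N$ and $1-\epsilon>1/2$.

Suppose that $f(x)+g(y)\geq1+\epsilon$ and $|u|\leq k+1$. The sets
$A\cap(x+Q_{l})$ and $x+y+u-(B\cap(y+Q_{l}))$ lie in a common interval of
$|Q_{l}|+k+1$ integers, and their sizes add up to more than that. So they meet,
and $x+y+u\in A+B$. Writing $X_{t}=\{x\in\N:f(x)\geq t\}$ and
$Y_{t}=\{y\in\N:g(y)\geq t\}$, we have shown that
\[
X_{t}+Y_{1+\epsilon-t}+\{0,1\}\subseteq W.
\]

We may assume that $\ld(W)<1$. Let $\ld(W)<\gamma<1$. The sequence
$W(n)-\gamma n$, $n\geq0$, is unbounded below, so it reaches a new minimum at
infinitely many $N$. Each such $N$ satisfies \eqref{eq:record}. The real
interval $J=[2\epsilon,1-\epsilon]$ is preserved by $t\mapsto1+\epsilon-t$, and
for $t\in J$ we have $x_{0}\in X_{t}$ and $y_{0}\in Y_{t}$. By Lemma
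\ref{lem:blocks},
\begin{equation}\label{eq:levels}
X_{t}(N)+Y_{1+\epsilon-t}(N)\leq\gamma N+x_{0}+y_{0}\qquad(t\in J).
\end{equation}
As $J$ omits a part of the unit interval of length $3\epsilon$,
\[
\int_{J}X_{t}(N)\,dt\geq\sum_{x=1}^{N}f(x)-3\epsilon N\geq A(N)-2l-3\epsilon N,
\]
and likewise for $Y_{t}$ and $B$. Integrating \eqref{eq:levels} over $J$ gives
\[
A(N)+B(N)\leq(\gamma+6\epsilon)N+x_{0}+y_{0}+4l
\]
for infinitely many $N$. Hence $\ld(A)+\ld(B)\leq\gamma+6\epsilon$. Now let
$\gamma$ decrease to $\ld(W)$.
\end{proof}

\begin{theorem}\label{thm:two}
If $A,B\subseteq\N$ satisfy $\ld(A)=\alpha>0$ and $\ld(B)=\beta>0$, then $A+B$
is lower syndetic of level $\min\{\alpha+\beta,1\}$.
\end{theorem}

\begin{proof}
If both sets contain arbitrarily long intervals, then Proposition
\ref{prop:levels} applies with every small $\epsilon$, and we can take $m=0$.

Otherwise, say $A$ contains no $r$ consecutive integers. Each maximal interval
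in $A$ has fewer than $r$ points and is followed by a point of
$(A+1)\setminus A$, so $\ld(A+\{0,1\})\geq\alpha+\alpha/r$. Put
$\epsilon=\alpha/(6r)$. By Lemma \ref{lem:fat} there is a $j\geq1$ for which
$A'=A+[0,2j]$ and $B'=B+[0,2j]$ both have Banach density greater than
$1-\epsilon$. We have
\[
\ld(A')+\ld(B')-6\epsilon\geq\alpha+\beta
\quad\text{and}\quad A'+B'\subseteq A+B+Q_{4j}.
\]
Proposition \ref{prop:levels} for $A'$ and $B'$ gives the result with $m=4j$.
\end{proof}

Theorem \ref{thm:two} contains Theorems 5.2 and 5.3 of \cite{HD} and answers the
question stated between them. Its level is best possible.

\begin{example}
Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and put
\[
A=\bigcup_{i\geq1}[i!,\alpha(i+1)!],\qquad B=\bigcup_{i\geq1}[i!,\beta(i+1)!].
\]
Then $\ld(A)=\alpha$ and $\ld(B)=\beta$. Every element of $A+B$ below $i!$ is at
most $(\alpha+\beta)\,i!$, so $\ld(A+B+Q_{m})\leq\alpha+\beta$ for every $m$.
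\end{example}

\section{Product sets in amenable groups}\label{sec:amenable}

We end by recovering the two main theorems of \cite{HD2}, of which the one on
lower density was first proved by Bj\"orklund \cite{bjorklund}. Let $G$ be a
countable amenable group, and define $\dn$, $\ld$ and $\ud$ along a fixed left
F{\o}lner sequence, so that $\dn(gX)=\dn(X)+o(1)$. Below, $K$, $L$ and $M$ are
finite subsets of $G$ containing the identity, and
$W_{K}(C)=\{z:Kz\subseteq C\}$.

\begin{theorem}
Let $A,B\subseteq G$, where $B$ has upper density $\beta>0$ along some left
F{\o}lner sequence $(T_{n})$.
\begin{enumerate}
\item For each $\epsilon>0$, some $M$ satisfies
$\ld(W_{K}(MBA))\geq\ld(A)-\epsilon$ for all $K$.
\item Some $M$ satisfies $\ud(W_{K}(MBA))\geq\ud(A)$ for all $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho(K)$ be the infimum of $|KF|/|F|$ over finite nonempty $F\subseteq B$.
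The sets $F=B\cap T_{n}$ show that $\rho(K)\leq1/\beta$. Choose $M$ with
$\rho(M)>\sup\rho-\epsilon$. Given $K$, choose $F$ with
$|(K\cup M)F|<(\rho(M)+\epsilon)|F|$, so that $|KF\setminus MB|<\epsilon|F|$.
If $u\in K$ and $uz\notin MBA$, then each $b\in F$ with $z\in bA$ has
$ub\in KF\setminus MB$. Thus a point outside $W_{K}(MBA)$ lies in fewer than
$\epsilon|F|$ of the sets $bA$, $b\in F$, while a point outside $BA$ lies in
none. Averaging gives
\begin{equation}\label{eq:group}
\dn\bigl(BA\cap W_{K}(MBA)\bigr)\geq\dn(A)-\epsilon-o(1),
\end{equation}
which proves (1).

For (2), let $\alpha=\ud(A)$. If $M=\{1\}$ fails, then
$\ud(W_{L}(BA))=\alpha-\eta$ for some $L$ and some $\eta>0$. Take $M$ as above
for $\epsilon=\eta/(|L|+1)$. Given $K$, put $W=W_{K}(MBA)$ and
$X=BA\cap W_{KL}(MBA)$. Then $X\subseteq LX\subseteq W$ and $X\subseteq BA$, so
$X\setminus W_{L}(BA)\subseteq L^{-1}(W\setminus X)$. Therefore
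\[
\dn(X)-\dn(W_{L}(BA))\leq|L|\bigl(\dn(W)-\dn(X)\bigr)+o(1).
\]
By \eqref{eq:group}, applied with $KL$ in place of $K$, we have
$\ud(X)\geq\alpha-\epsilon$. Hence
\[
|L|\,\ud(W)\geq(|L|+1)(\alpha-\epsilon)-(\alpha-\eta)=|L|\,\alpha.\qedhere
\]
\end{proof}

\end{document}
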